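\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\SL}{\mathcal{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rel}{\trianglelefteq}
\newcommand{\srel}{\vartriangleleft}
\newcommand{\shom}{R\mathcal{H}om}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ordering Disconnected Slices]{Ordering Disconnected Slices of Planar Lagrangians}
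\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eiseman, Lima, Sabloff, and Traynor showed that cobordism inside a flat-at-infinity Lagrangian plane partially orders the connected negative slices of such planes, and they conjectured that it partially orders all negative slices. We disprove the conjecture. Transitivity holds when the middle slice has at most two components, but can fail when it has three. On the other hand, the relation has no cycles of any length. It is therefore antisymmetric, and its transitive closure is a partial order on the set of all slices.
\end{abstract}

\maketitle

% ********************
\section{Introduction}

Arnold's immersed Lagrange cobordisms \cite{arnold} define an equivalence relation on plane curves. If the cobordism must be embedded in $\rr^4$, with ends that are links in parallel hyperplanes, then it acquires a direction: Sabloff and Traynor \cite{st} showed that a figure-$8$ curve can only grow or only shrink along such a cobordism, according to the sign of its crossing. Eiseman, Lima, Sabloff, and Traynor \cite{elst} proposed that this asymmetry reflects a partial order. In this paper, we determine which axioms of a partial order their relation satisfies.

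Equip $\rr^4$ with the form $\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$. By a \textbf{plane} we will always mean a flat-at-infinity planar Lagrangian, that is, an embedded Lagrangian $L\cong\rr^2$ that equals $\{y_1=y_2=0\}$ outside a compact set. If $a<0$ and $L$ is transverse to $\{y_2=a\}$, then $L_a=L\cap\{y_2=a\}$, viewed as a possibly empty link in $\rr^3$, is a \textbf{(negative) slice}. Two slices are equivalent if they differ by $\varphi\times\mathrm{id}$, where $\varphi$ is a compactly supported area-preserving diffeomorphism of the $x_1y_1$-plane. Let $\SL$ be the set of equivalence classes, and let $\SL_k\subset\SL$ consist of those with at most $k$ components.

\begin{defn}[\cite{elst}]
Write $S\srel S'$ if $S=L_a$ and $S'=L_b$ for a single plane $L$ and some $a<b<0$. Write $S\rel S'$ if the same holds with $a\le b<0$.
\end{defn}

These relations depend only on the equivalence classes of $S$ and $S'$ \cite[Proposition 1.2]{elst}. The main theorem of \cite{elst} states that $\rel$ is a partial order on connected slices, and its authors conjecture that it is a partial order on all of $\SL$. We prove:

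\begin{thm}\label{thm:main}
\begin{enumerate}
\item The relation $\rel$ is not transitive. There are $\bS_1,\bS_2,\bS_3\in\SL$, with two, three, and one components respectively, such that
$$\bS_1\srel\bS_2\srel\bS_3\quad\text{but}\quad \bS_1\not\rel\bS_3.$$
\item If $\bS_1\srel\bS_2\srel\bS_3$ in $\SL$ and $\bS_2$ has at most two components, then $\bS_1\srel\bS_3$.
\item There is no cycle $\bS_0\srel\bS_1\srel\dots\srel\bS_n=\bS_0$ in $\SL$ with $n\ge1$ and $\bS_0$ nonempty.
\end{enumerate}
\end{thm}

Let $\preceq$ denote the transitive closure of $\rel$. The theorem immediately gives the correct form of the conjecture.

\begin{cor}
The relation $\rel$ is antisymmetric on $\SL$. It is a partial order on $\SL_k$ if and only if $k\le2$. The relation $\preceq$ is a partial order on all of $\SL$.
\end{cor}

The closest work since \cite{elst} is that of Datta \cite{datta}, who studies an ordering of exact enriched knot diagrams by connected exact cobordisms and obstructs such cobordisms with holomorphic disks; see also \cite{guadagni}. Her cobordisms are not required to lie in a plane, which is the issue in parts (1) and (2). Part (3) also needs more than exactness. The cobordisms here may be disconnected, and gluing exact cobordisms along a link can destroy exactness, as Chantraine observed for the Hopf link \cite{chantraine-note}. In fact, gluing two planes along a slice can create closed Lagrangian tori. We exploit such a torus to prove part (1), and we control the tori in part (3) by the unlinking theorem of Dimitroglou Rizell and Evans \cite{dre}.

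Section~\ref{sec:glue} treats gluing and proves part (2) of Theorem~\ref{thm:main}. Section~\ref{sec:constr} constructs the three slices of part (1), and Section~\ref{sec:obstr} uses microlocal sheaves to show that the outer two are not related. Part (3) is proved in Section~\ref{sec:po}, which depends only on Section~\ref{sec:glue}.

% ********************
\section{Gluing Along Slices}\label{sec:glue}

Throughout, we use the coordinates
$$(x,y,s,w)=(x_1,y_1,y_2,-x_2).$$
They identify $\rr^4$ with the cotangent bundle of the $xs$-plane, with $\lambda=y\,dx+w\,ds$ and $\omega=-d\lambda$. A Lagrangian is transverse to a level of $s$ exactly where it is not tangent to $\partial_w$, so the $xy$-projection of a slice is an immersion.

\subsection{Collars}

The following is a version of \cite[Lemma 5.1]{elst}; see also \cite{datta}.

\begin{lem}\label{lem:collar}
Let $Z$ and $Z'$ be embedded Lagrangians, defined near the level $s=a$, on which $s$ is a proper submersion. Suppose that $Z_a=Z'_a$. For small $\epsilon>0$, there is an embedded Lagrangian that equals $Z$ for $s\le a$, equals $Z'$ for $s\ge a+\epsilon$, and is transverse to the levels in between.
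\end{lem}

\begin{proof}
Let $S=Z_a$. Extend the projection $S\to\rr^2$ to a symplectic immersion of a neighborhood of the zero section of $T^*S$. In the resulting coordinates, $Z$ and $Z'$ are the graphs of $dg$ and $dg'$ over $S\times[a,a+\epsilon]$, where $g'-g$ is divisible by $(s-a)^2$. Take the graph of the differential of
$$g+\beta\bigl((s-a)/\epsilon\bigr)(g'-g),$$
where $\beta=0$ near $0$ and $\beta=1$ near $1$. As $\epsilon\to0$, its slices converge uniformly to $S$ in the $C^1$ topology, so they are embedded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Suppose that $S=L_a=L'_b$ for planes $L$ and $L'$. Translate the compact surface $L\cap\{s\le a\}$ in the $s$-direction and glue it to $L'\cap\{s\ge b\}$ by Lemma~\ref{lem:collar}. Call the resulting flat-at-infinity Lagrangian $L*L'$.

\begin{lem}\label{lem:euler}
The surface $L*L'$ is the disjoint union of a plane and closed surfaces of Euler characteristic zero. The number $e(S)=\chi(L\cap\{s\le a\})$ depends only on $S$.
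\end{lem}

\begin{proof}
A closed embedded Lagrangian in $\rr^4$ is not exact \cite{gromov}. Hence each closed component of $L*L'$ has nonzero first Betti number, and so has $\chi\le0$. The unique noncompact component has $\chi\le1$, with equality only if it is a plane. Thus $\chi(L*L')\le1$, and likewise $\chi(L'*L)\le1$. Since
$$\chi(L*L')+\chi(L'*L)=\chi(L)+\chi(L')=2,$$
all of these inequalities are equalities. The second claim follows from $\chi(L*L')=\chi(L')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Choose representatives $S_i$ and planes $L$ and $L'$ that realize $S_1\srel S_2$ and $S_2\srel S_3$. Glue them along $S_2$. Then $L*L'$ meets two negative levels in $S_1$ and $S_3$, in that order, so it suffices to show that it has no closed component.

Such a component is assembled from compact genus zero surfaces along circles of $S_2$. It contains at least one of these circles. It cannot contain exactly one, for it would then be a sphere. Since $L'$ is connected, the noncompact component also contains a circle of $S_2$. Thus $S_2$ would have at least three components.
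\end{proof}

% ********************
\section{Construction of the Slices}\label{sec:constr}

In this section, we build Lagrangians in $\{s\ge0\}$ and translate them to negative levels at the end.

\subsection{Building Blocks}

A Legendrian link $\Lambda\subset(\rr^3,dz-y\,dx)$ has a Lagrangian \textbf{cone}
$$\{(x,sy,s,z):(x,y,z)\in\Lambda,\ s>0\},$$
whose slice at level $s$ we denote by $\Lambda[s]$. A \textbf{chord} of $\Lambda$ is a vertical segment between two distinct points of $\Lambda$; chords may be degenerate. We write $\Lambda+v$ for the translate by $v$ in the $z$-direction. An \textbf{eye} is a Legendrian knot whose front consists of two graphs that meet only at two cusps. Let $O$ be the eye with front $z=\pm(1-x^2)^{3/2}$. We use three standard constructions.

\smallskip
\noindent\textbf{(A) Movies.} Let $\Sigma$ be a Legendrian surface for the form $dz-y\,dx-\nu\,d\sigma$, regarded as a movie of Legendrian curves with time $\sigma$. Let $\sigma(s)$ be a nondecreasing function on $[s_-,s_+]\subset(0,\infty)$ that is constant near each end. The points
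\begin{equation}\label{eqn:movie}
\bigl(x,\ sy,\ s,\ z+s\sigma'(s)\nu\bigr),\qquad (x,y,\sigma(s),\nu,z)\in\Sigma,
\end{equation}
form a surface on which $\lambda=d(sz)$, and which is conical near its ends. If $\Sigma$ is the trace of a Legendrian isotopy, then chord lengths are bounded below and $\nu$ is bounded. In that case \eqref{eqn:movie} is an embedded union of annuli once $s\sigma'$ is small, which can be arranged whenever $s_+/s_-$ is large; compare \cite{chantraine}.

\smallskip
\noindent\textbf{(B) Cups and caps.} Let $\Lambda$ be a Legendrian knot. Let $\gamma$ be an embedded curve in the half-plane $\{(s,v):s>0\}$ whose $v$-values lie in an interval shorter than every chord of $\Lambda$. Then
$$\{(x,sy,s,z+v):(x,y,z)\in\Lambda,\ (s,v)\in\gamma\}$$
is embedded. It is Lagrangian because $\lambda$ restricts to the closed form $d(sz)+v\,ds$. Where $v$ is constant, it is the cone on $\Lambda+v$. Thus two adjacent copies in a family of such translates can be joined by an annulus from below (a \textbf{cup}) or from above (a \textbf{cap}), within an arbitrarily short range of levels.

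\smallskip
\noindent\textbf{(C) Disks and ends.} For positive functions $\alpha(s)$ and $\beta(s)$, the differential of the two-valued function $\pm\alpha(s)(1-x^2/\beta(s))^{3/2}$ defines an immersed Lagrangian annulus. It is embedded if $\alpha'>0$, since its two sheets have the same $y$ only at $x=0$, where $w=\pm\alpha'$. For $(\alpha,\beta)=(s,1)$, we get the cone on $O$. For $(\alpha,\beta)=(\frac23s^{3/2},s)$, we get, after adding the origin,
$$\Pi=\{y_1=2x_1x_2,\ y_2=x_1^2+x_2^2\}.$$
By interpolating, we may close the cone on $O$ with a disk below any positive level. We may also continue it above any level by an annulus that agrees with $\Pi$ for $s\ge D-2$, where $D$ is large.

The translate of $\Pi$ by $-D$ in $s$ can be made flat at infinity without changing its intersection with $\{s\le-1\}$; compare \cite{st}. To do this, choose a compactly supported function $p(x_1,x_2)$, even in $x_2$, that equals $x_1^2+x_2^2-D$ where this quantity is at most $-\frac12$ and is at least $-\frac12$ elsewhere. By adding a nonnegative function supported far away, arrange that $\int_0^\infty p\,dx_2=0$ for every $x_1$. Then take the graph of $dF$, where $F=\int_0^{x_2}p\,dx_2$.

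Consequently, an embedded Lagrangian disk in $\{s\le s_+\}$ that is the cone on $O$ near the level $s_+$ extends, after translation, to a plane with the same lower slices.

\subsection{Three Legendrian Links}

Set $r=1000$. The particular numbers below serve only to prevent certain coincidences in Section~\ref{ssec:proof}.

Choose an eye $\Gamma$, with upper arc $z=\phi(x)$, as follows. The cusps and the lower arc lie in $\{z<0\}$. The function $\phi$ has nonzero slope at the cusps and has exactly five critical points, whose values from left to right are
$$160,\quad 20,\quad 60,\quad 20,\quad 40.$$
The vertical distance between the two arcs has a single interior critical point, which lies between the outer maxima of $\phi$. For $j=0,1$, let $\Gamma_j$ be the subarc of the upper arc that contains the five critical points and ends where $\phi$ has fallen by $2+j$ from the outer maxima.

Let $R$ be an eye whose arcs are horizontal, at heights $0$ and $r$, over an interval containing the $x$-projection of $\Gamma$ in its interior. We require that $R$ have no chords other than those of length $r$ over this interval. The front of $R\cup\Gamma$ has two crossings, both between the upper arc of $\Gamma$ and the lower arc of $R$. It is the standard front of the Hopf link, so $(\Gamma,R)$ is Legendrian isotopic to $(O,O+1)$. By construction:
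\begin{itemize}
\item[($*$)] The upper endpoint of each chord of $R\cup\Gamma$ lies in $R$ or in the interior of $\Gamma_0$. The lower endpoint lies in one of these sets or in a fixed compact subset $P$ of the open lower arc of $\Gamma$.
\end{itemize}

Take coordinates $(\theta,\eta,\zeta)$ on a tube around $\Gamma=\{\eta=\zeta=0\}$ in which the contact form is $d\zeta-\eta\,d\theta$, with $\theta=x$ and $\zeta=z-\phi(x)$ near $\Gamma_1$. Fix the following functions:
\begin{itemize}
\item $G:[0,\infty)\to[0,1]$ is nondecreasing and smooth away from $0$, with $G(v)=v^{3/2}$ near $0$ and $G(v)=1$ for $v\ge1$.
\item $\psi:\Gamma\to[-1,1]$ is smooth, equals $-1$ on $\Gamma_0$, and has $\{\psi\le0\}=\Gamma_1$. Its only critical point outside $\Gamma_0$ is a nondegenerate maximum with value $1$.
\item $\rho:\Gamma\to[0,\infty)$ is smooth, is supported in the open lower arc, and is at least $\max G'$ near $P$.
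\end{itemize}
For small $\delta\in(0,\frac1{10})$, let $\Sigma$ be the movie, for $0\le\sigma\le2$, that consists of the stationary knot $R$ and the Legendrian surface with front
\begin{equation}\label{eqn:double}
\zeta=2\delta\bigl(\pm G(\sigma-\psi(\theta))-\sigma\rho(\theta)\bigr),\qquad \psi(\theta)\le\sigma.
\end{equation}
Here $\eta=\partial_\theta\zeta$ and $\nu=\partial_\sigma\zeta$. This surface is a pair of pants with a saddle at $\sigma=1$.

At $\sigma=0$, the movie shows $\Lambda_1=R\cup K$, where $K$ is a thin eye along $\Gamma_1$, nested inside $R$. Over $\Gamma_0$, the arcs of $K$ are $z=\phi(x)\pm2\delta$. For small $\delta$, the only horizontal tangents of $K$ lie over the critical points of $\phi$.

At $\sigma=2$, the movie shows $\Lambda_2=R\cup\Gamma_-\cup\Gamma_+$, where $\Gamma_\pm=\Gamma'\pm2\delta$ and $\Gamma'$ is a small perturbation of $\Gamma$. For small $\delta$, every chord of $R\cup\Gamma'$ is longer than $4\delta$. Hence $(\Gamma_-,\Gamma_+,R)$ is Legendrian isotopic to $(O,O+\frac12,O+1)$.

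Unlike a general isotopy, this movie can be run in an arbitrarily short range of levels.

\begin{lem}\label{lem:short}
For all sufficiently small $\delta$ and every $s_2>1$, there is an embedded Lagrangian cobordism in $\{1\le s\le s_2\}$, conical near its ends, from $\Lambda_1[1]$ to $\Lambda_2[s_2]$. It is the union of the cone on $R$ and a pair of pants.
\end{lem}

\begin{proof}
Use \eqref{eqn:movie}, with $\sigma(s)$ running from $0$ to $2$ and $\sigma'>0$ where $\sigma=1$. Away from the saddle, the map is an immersion because $s$ is a submersion and Legendrian curves have immersed $xy$-projections. At the saddle, $\theta$ and $\pm\sqrt{\sigma-\psi}$ are coordinates; the first is detected by $(x,y)$ and the second by $w$.

For injectivity, it suffices to show that two distinct points of $\Sigma$ with the same $(x,y,\sigma)$ have different values of $z$, and that $\nu$ is at least as large at the higher point as at the lower one. For small $\delta$, compactness leaves two cases. In the first, the points lie on the two sheets of \eqref{eqn:double} over the same $\theta$, and the claim holds because $G'\ge0$. In the second, they lie near the endpoints of a chord of $R\cup\Gamma$. We have $\nu=0$ on $R$ and over $\Gamma_0$, and $\nu\le0$ near $P$, so the claim follows from ($*$).
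\end{proof}

Fix $\delta$ small enough for all of the above. Choose $1<s_2<s_3$ with $rs_3<r+\delta$, and set
$$S_1=\Lambda_1[1],\qquad S_2=\Lambda_2[s_2],\qquad S_3=R[s_3].$$

\begin{prop}\label{prop:exist}
The links $S_1,S_2,S_3$ are slices, and $S_1\srel S_2\srel S_3$.
\end{prop}

\begin{proof}
The link $\Lambda_1$ is Legendrian isotopic to two distant $x$-translates of $O$. Indeed, $K$ can be deformed inside $R$ to a small eye with all slopes near $1$. Its $xy$-projection then misses that of $R$, so it can be lifted above $R$ and moved aside.

To build the first plane, fill $\Lambda_1[1]$ by two disks, using (C) and (A). There is room for the isotopy because we may start at an arbitrarily small positive level. Attach the cobordism of Lemma~\ref{lem:short}. We now have a disk bounded by $R$ and an annulus bounded by $\Gamma_-\cup\Gamma_+$. Use (A) to carry $(\Gamma_-,\Gamma_+,R)$ to $(O,O+\frac12,O+1)$, and join the last two components by a cap. The result is a disk ending in the cone on $O$, which extends to a plane by (C). Thus $S_1\srel S_2$.

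To build the second plane, start at a small level with a disk bounded by $O$ and a cup bounded by $(O+\frac12)\cup(O+1)$. Use (A) to reach the cone on $\Lambda_2$ below the level $1$. We now have a disk bounded by $\Gamma_-$ and an annulus bounded by $\Gamma_+\cup R$. Between the levels $s_2$ and $s_3$, join $\Gamma_-$ to $\Gamma_+$ by a cap. The cap misses the cone on $R$, because the chords of $R\cup\Gamma'$ are longer than $4\delta$. The result is a disk with boundary $R[s_3]$. Carry $R$ to $O$ by (A), and finish with (C). Thus $S_2\srel S_3$.
\end{proof}

If the lower part of the first plane is glued to the upper part of the second along $S_2$, the annuli bounded by $\Gamma_-\cup\Gamma_+$ close up into a torus. This torus disposes of $K$ while $R$ hardly grows. We show next that no plane can do the same.

% ********************
\section{An Obstruction to Cobordisms}\label{sec:obstr}

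We will construct two morphisms of sheaves over a hypothetical cobordism from $S_1$ to $S_3$. Their composition vanishes for reasons of action, but is nonzero over one point. The framework is Tamarkin's; see \cite{gs,guillermou}. Lemma~\ref{lem:window} is a sheaf version of the difference function analysis in \cite{st}, and is close to arguments of Asano and Ike \cite{ai} and of Li \cite{li1,li2}.

\subsection{The Sheaf of a Plane}

A \textbf{sheaf} will mean an object of the derived category of sheaves of vector spaces over $\kk=\zz/2$. We use the estimates for the microsupport $\MS$ from \cite[\S5.4]{ks}, with the convention that $\MS(\kk_{[0,\infty)})$ contains $dt$ at $t=0$. Let $L$ be a plane, let $f:L\to\rr$ satisfy $df=\lambda|_L$, and let $N=\{(x,s):s<0\}$.

\begin{lem}\label{lem:sheaf}
There is a sheaf $\F$ on $N\times\rr_t$, with bounded support, whose microsupport outside the zero section consists exactly of the covectors
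$$\tau\bigl(dt-y(p)\,dx-w(p)\,ds\bigr)\quad\text{at}\quad(x(p),s(p),f(p)),$$
for $\tau>0$ and $p\in L\cap\{s<0\}$. It is simple (of microlocal rank one) along these covectors.
\end{lem}

\begin{proof}
By \cite{ep}, a compactly supported Hamiltonian isotopy takes $\{y=s=0\}$ to $L$. It lifts to a homogeneous Hamiltonian isotopy of $T^*(\rr^2\times\rr)\setminus0$ that fixes the covectors with $\tau=0$. By \cite[Theorem 3.7]{gks}, such an isotopy acts on sheaves, transporting microsupports and preserving simplicity; see also \cite{guillermou}. Apply it to $\kk_{\{s=0,\,t\ge0\}}$, restrict to $s<0$, and translate in $t$ to match the additive constant in $f$. Over $s<0$, the whole family of sheaves is locally constant outside a bounded set. It vanishes there because it does so initially.
\end{proof}

Let $T_\mu$ denote translation by $\mu$ in $t$. For a bounded interval $J=[\mu,\mu')$, let $\F_J=\F*\kk_J$ be the convolution in $t$, with proper supports. Since $\tau\ge0$ on $\MS(\F)$, there is a distinguished triangle \cite{gs}
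\begin{equation}\label{eqn:triangle}
\F_J\longrightarrow T_\mu\F\longrightarrow T_{\mu'}\F\xrightarrow{+1}.
\end{equation}
It is natural in $\F$ and commutes with restriction in $N$. For the sheaf $\kk_{[\alpha,\beta)}$ on $\rr$, with $\beta-\alpha>\mu'-\mu$, the second arrow is nonzero and
\begin{equation}\label{eqn:bar}
(\kk_{[\alpha,\beta)})_J\cong\kk_{\alpha+J}\oplus\kk_{\beta+J}[-1].
\end{equation}

For any $a<0$, define the set of \textbf{actions} at level $a$ by
$$\A_a=\{0\}\cup\{f(p)-f(q): p,q\in L_a,\ (x,y)(p)=(x,y)(q),\ w(p)\ge w(q)\}.$$
This set is compact, and any neighborhood of it contains $\A_{a'}$ for all $a'$ near $a$. Set $\A_{-\infty}=\{0\}$. For $-\infty\le a<c<0$, let
$$E_J(a,c)=\RHom\bigl(\F_J|_{\{a<s<c\}},\ \F|_{\{a<s<c\}}\bigr).$$

\begin{lem}\label{lem:window}
If $\overline J$ is disjoint from $\A_a\cup(-\A_c)$, then $E_J(a,c)=0$.
\end{lem}

\begin{proof}
Since $s$ is bounded below on $L$, we may assume that $a$ is finite. Let $\pi_1,\pi_2,\pi_3$ send $(x,s,t,\mu)$ to $(x,s,t)$, $(x,s,t-\mu)$, and $(x,s,\mu)$, respectively. Put
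$$\mathcal H=R\pi_{3*}\shom(\pi_2^{-1}\F,\pi_1^!\F),\qquad
\mathcal G=R\mu_*\shom(\kk_{\{a<s<c\}},\mathcal H),$$
where $\mu$ also denotes the projection to the $\mu$-line. By adjunction, $E_J(a,c)=\RHom(\kk_J,\mathcal G)$. Both direct images are proper on supports.

The microsupports of $\pi_2^{-1}\F$ and $\pi_1^!\F$ meet only in the zero section, as their $d\mu$-components show. By \cite[Propositions 5.4.4 and 5.4.14]{ks}, each nonzero covector in $\MS(\mathcal H)$ has the form
$$\tau\bigl(d\mu-(y(p)-y(q))\,dx-(w(p)-w(q))\,ds\bigr)\quad\text{at}\quad\mu=f(p)-f(q),$$
where $\tau>0$ and $p,q\in L$ lie over the same point $(x,s)$. Applying $\shom(\kk_{\{a<s<c\}},\cdot)$ can add a nonnegative multiple of $ds$ at $s=a$ and a nonpositive multiple at $s=c$.

A nonzero covector in $\MS(\mathcal G)$ must come from a multiple of $d\mu$. This requires $y(p)=y(q)$ and one of the following:
\begin{itemize}
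\item $a<s<c$ and $w(p)=w(q)$, so that $p=q$ and $\mu=0$;
\item $s=a$ and $w(p)\ge w(q)$, so that $\mu\in\A_a$;
\item $s=c$ and $w(p)\le w(q)$, so that $\mu\in-\A_c$.
\end{itemize}
Hence $\mathcal G$ is constant near $\overline J$. Since $J$ is half-open, $\RHom(\kk_J,\mathcal G)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}\label{ssec:proof}

The slices $S_1$ and $S_3$ have different numbers of components. By Proposition~\ref{prop:exist}, it remains to prove:

\begin{prop}\label{prop:obstr}
There is no plane $L$ with $L_a=S_1$ and $L_c=S_3$ for $a<c<0$.
\end{prop}

\begin{proof}
Suppose that $L$ is such a plane. Normalize $f$ so that, on $L_a$, it equals the Legendrian coordinate $z$ along $R$. Along $K$, it then equals $z+u$ for a constant $u$ over which we have no control. Let $V=\{20,40,60,160\}$. We have $\A_c=\{0,rs_3\}$. The chords between $K$ and $R$ occur at the horizontal tangents of $K$, and the chords of $K$ have length at most $4\delta$. Thus $\A_a$ lies within $4\delta$ of
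$$\mathcal B=\{0,r\}\cup\{v+u,\ r-v-u: v\in V\}.$$

\smallskip
\emph{Step 1: Choosing a maximum of $\phi$.} Let $\ell$ be the element of $r\zz-u$ in $[-400,600)$, and set
$$m=\begin{cases}160,&\ell\le75,\\ 60,&75<\ell\le105,\\ 40,&105<\ell.\end{cases}$$
In these three cases, the midpoints $(m+v)/2$ for $v\in V$ form the sets $\{90,100,110,160\}$, $\{40,50,60,110\}$, and $\{30,40,50,100\}$. Each midpoint is therefore at distance at least $5$ from $r\zz-u$. That is,
$$|m+u-kr|\ge5\quad\text{and}\quad|m+v+2u-2kr|\ge10\qquad(k\in\zz,\ v\in V).$$
Together with $|m-v|\le140$, this gives
\begin{equation}\label{eqn:gaps}
\operatorname{dist}(r-m-u,\ -\mathcal B)\ge5,\qquad
\operatorname{dist}(-m-u,\ \mathcal B\cup\{-r\})\ge5.
\end{equation}

Let $x_0$ be the point at which $\phi$ has the local maximum $m$. Let $z_0=m-2\delta+u$, which is the value of $f$ on the lower arc of $K$ over $x_0$. Define
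$$J=[\mu,\mu')=[r-z_0-\delta,\ r-z_0+2\delta),\qquad I=[r-2\delta,\ r+\delta).$$
The interval $J$ lies within $4\delta$ of $r-m-u$. The intervals $J-(r-2\delta)$ and $J-(r+\delta)$ lie within $6\delta$ of $-m-u$. Since $\delta<\frac1{10}$, Lemma~\ref{lem:window} and \eqref{eqn:gaps} show that, for all $a'<a<a''$ sufficiently close to $a$,
\begin{gather}
E_J(-\infty,a'')=E_J(-\infty,c)=0,\label{eqn:van1}\\
E_{J-(r-2\delta)}(a',c)=E_{J-(r+\delta)}(a',c)=0.\label{eqn:van2}
\end{gather}

\smallskip
\emph{Step 2: The sheaf near $(x_0,a)$.} Let $X$ be the component of $\{\phi\ge m-2\}$ that contains $x_0$. Extend $X$ to an interval $Y$ that ends at the left cusp of $K$ if $m=160$, and at the right cusp otherwise. Over $Y$, the heights of $K$ lie in $[156,161]$ in the first case and in $[19,61]$ otherwise. By the choice of $m$, these heights avoid $0$ and $r$ after $u$ is added.

Near each point of $Y\times\{a\}$ other than the cusp, the front $(x,s,f)(L)$ thus consists of four disjoint graphs. After these are straightened, $\F$ is locally pulled back from the $t$-line \cite[Proposition 5.4.5]{ks}. On that line, it has compact support, is simple, and has $\tau\ge0$ on its microsupport. By Gabriel's theorem for quivers of type $A$ (see \cite{guillermou}), it is a sum of two shifted sheaves of the form $\kk_{[\alpha,\beta)}$. Their endpoints pair off the four graphs, and the pairing is constant along $Y$.

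To identify the pairing, choose $t_-<t_+$ just below and above the height of the cusp. The groups $H_c^*(\{(x,a)\}\times(t_-,t_+];\F)$ are independent of $x$ near the cusp. This is because $\F$ is locally constant near $t=t_\pm$ and $\tau\ne0$ on the nonzero covectors in $\MS(\F)$. Beyond the cusp, these groups vanish. Over $Y$, their total dimension is the number of intervals with exactly one endpoint in $(t_-,t_+)$. Hence the two sheets of $K$ are paired with each other.

After a shift in degree, and with $a',a''$ close enough to $a$, we conclude that over $U=\operatorname{int}X\times(a',a'')$,
$$\F\cong\mathcal R\oplus\mathcal K[d],\qquad
\mathcal R=\kk_{\{r_-\le t<r_+\}},\quad \mathcal K=\kk_{\{k_-\le t<k_+\}}.$$
Here $d\in\zz$, and $r_\pm,k_\pm$ are smooth functions near $\overline U$. At $s=a$, they satisfy $r_-=0$, $r_+=r$, and $k_\pm=\phi\pm2\delta+u$.

\smallskip
\emph{Step 3: The first morphism.} The interval $J$ has length $3\delta<4\delta$. As in \eqref{eqn:bar}, the sheaf $\mathcal K_J$ has the direct summand
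$$\mathcal Q=\kk_{\{k_-+\mu\le t<k_-+\mu'\}}.$$
At $s=a$, we have $k_-+\mu=r-\delta+\phi-m$. We may therefore assume that $r_-<k_-+\mu<r_+$ throughout $U$, and that $k_-+\mu'<r_+$ near $\partial X\times[a',a'']$. Consider the composition
\begin{equation}\label{eqn:local}
\mathcal Q\longrightarrow\kk_{\{t\ge r_+\}}\longrightarrow\mathcal R[1].
\end{equation}
The first map is restriction to the relatively closed subset $\{r_+\le t<k_-+\mu'\}$, followed by extension by zero. The second is the connecting map of
$$0\to\mathcal R\to\kk_{\{t\ge r_-\}}\to\kk_{\{t\ge r_+\}}\to0.$$
Taking all other components to be zero, we obtain a morphism $\F_J\to\F[d+1]$ over $U$.

We claim that it extends over $\{a'<s<c\}$. Let $\pi$ be the projection that forgets $t$. Over $U$, the sheaf $R\pi_*\shom(\mathcal Q,\mathcal R)$ is, up to shift, a direct summand of $R\pi_*\shom(\F_J,\F)$. It vanishes near $\partial X\times(a',a'')$, because
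$$\RHom(\kk_{[\alpha,\beta)},\kk_{[0,r)})=0\qquad\text{for }0<\alpha<\beta<r.$$
Our class therefore extends by zero to a class in $E_J(a',a'')$. The Mayer--Vietoris triangle
$$E_J(-\infty,c)\to E_J(-\infty,a'')\oplus E_J(a',c)\to E_J(a',a'')\xrightarrow{+1}$$
and \eqref{eqn:van1} show that $E_J(a',c)\to E_J(a',a'')$ is an isomorphism. This gives the desired extension
$$\xi:\F_J\to\F[d+1]\qquad\text{over }\{a'<s<c\}.$$

\smallskip
\emph{Step 4: The second morphism.} For large $n$, the supports of $T_{-n}\F$ and $\F$ are disjoint. Since $rs_3<r+\delta$, Lemma~\ref{lem:window} gives $E_{[-n,-r-\delta)}(-\infty,c)=0$. By \eqref{eqn:triangle}, it follows that $\RHom(\F,T_{r+\delta}\F)=0$ over $\{s<c\}$. Hence the natural map $\F\to T_{r-2\delta}\F$ lifts to a morphism
$$h:\F\to\F_I\qquad\text{over }\{s<c\}.$$
By \eqref{eqn:van2} and the triangle for $\F_I$, we have $\RHom(\F_J,\F_I)=0$ over $\{a'<s<c\}$. Therefore
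\begin{equation}\label{eqn:zero}
h[d+1]\circ\xi=0.
\end{equation}

\smallskip
\emph{Step 5: Restriction to the line over $(x_0,a)$.} On this line,
$$\mathcal R=\kk_{[0,r)},\qquad \mathcal Q=\kk_{[r-\delta,r+2\delta)},\qquad
\mathcal R_I=\kk_I\oplus\kk_{r+I}[-1].$$
The component $\mathcal R\to\mathcal R_I$ of $h$ lifts the nonzero map $\mathcal R\to T_{r-2\delta}\mathcal R$. The supports of $\mathcal R$ and $\kk_{r+I}$ are disjoint, so the component $\kk_{[0,r)}\to\kk_I$ of $h$ is the unique nonzero map. It is induced by the restriction maps
$$\kk_{[0,\infty)}\to\kk_{[r-2\delta,\infty)}\quad\text{and}\quad\kk_{[r,\infty)}\to\kk_{[r+\delta,\infty)}.$$
On this line, $\xi$ is given by \eqref{eqn:local}. By naturality of connecting maps, the component of $h[d+1]\circ\xi$ from $\mathcal Q$ to $\kk_I$ is, up to shift,
$$\kk_{[r-\delta,r+2\delta)}\longrightarrow\kk_{[r+\delta,\infty)}\longrightarrow\kk_{[r-2\delta,r+\delta)}[1].$$
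The first arrow is nonzero. If the composition vanished, that arrow would lift to $\kk_{[r-2\delta,\infty)}$. This is impossible, because
$$\Hom(\kk_{[r-\delta,r+2\delta)},\kk_{[r-2\delta,\infty)})=0.$$
We have contradicted \eqref{eqn:zero}.
\end{proof}

\begin{rem}
The projections of the $S_i$ have overlapping arcs, but the failure of transitivity does not depend on this. The two planes of Proposition~\ref{prop:exist} have the same collar along $S_2$. Small Hamiltonian perturbations in this collar, just above $S_1$, and just below $S_3$ give
$$S_1\srel S_1'\srel S_2'\srel S_3'\srel S_3,$$
where each $S_i'$ is isotopic to $S_i$ and its projection has only transverse double points. If $S_1'\srel S_3'$, then two applications of Theorem~\ref{thm:main}(2) would give $S_1\srel S_3$.
\end{rem}

% ********************
\section{$(\SL,\preceq)$ as a Partially Ordered Set}\label{sec:po}

To prove Theorem~\ref{thm:main}(3), we turn a cycle into a periodic family of Lagrangian tori, and then show that the largest torus links the family in an impossible way. Recall that a Lagrangian in $\rr^4$ is \textbf{monotone with constant} $\kappa>0$ if its area class is $\kappa$ times its Maslov class. We use the following known results about embedded Lagrangians.

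\begin{enumerate}
\item[(F1)] There is no closed exact Lagrangian in $\rr^2\times T^*S^1$ \cite{gromov}.
\item[(F2)] There is no Lagrangian Klein bottle in $\rr^4$ \cite{shev,nem}.
\item[(F3)] Every Lagrangian torus in $\rr^4$ carries a loop with positive area and positive Maslov index \cite{viterbo}.
\item[(F4)] If $T_1,T_2\subset\rr^4$ are disjoint monotone tori with constants $\kappa_1\le\kappa_2$, then $T_1$ is null-homologous in $\rr^4\setminus T_2$ \cite[Theorem A]{dre}. In particular, every loop on $T_2$ has linking number zero with $T_1$.
\end{enumerate}

All linking numbers below are taken modulo $2$. For a component $C$ of a slice, let $C^+$ be a small translate of $C$ in the direction $\partial_w$. The form $\omega$ identifies the normal bundle of a Lagrangian with its cotangent bundle. Under this identification $\partial_w$ corresponds to $\pm ds$, so $C^+$ is the push-off of $C$ along its conormal.

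\begin{lem}\label{lem:odd}
Every component $C$ of a slice $S$ satisfies $\lk(C^+,S)=1$ in $\rr^3$.
\end{lem}

\begin{proof}
Let $S=L_a$. A Seifert surface for $C^+$ in the level $a$ shows that $\lk(C^+,S)$ equals the linking number of $C^+$ with $L$ in $\rr^4$. The circle $C$ bounds a disk in $L$. A generic extension of the conormal field over this disk has an odd number of zeros, since the disk has Euler characteristic $1$. Pushing the disk along the extension gives a disk with boundary $C^+$ that meets $L$ transversally in an odd number of points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that a cycle exists. Choose representatives $S_i$ with $S_n=S_0\ne\emptyset$, and let $W_i$ be the part of a plane between its slices $S_{i-1}$ and $S_i$. Stack translates of $W_1,\dots,W_n$ periodically, using Lemma~\ref{lem:collar}. We obtain a properly embedded Lagrangian $\widetilde M\subset\rr^4$ that is invariant under a translation in $s$. Its quotient is a nonempty closed embedded Lagrangian $M\subset\rr^2\times T^*S^1$.

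\smallskip
\emph{The components of $M$ are tori.} By Lemma~\ref{lem:euler},
$$\chi(M)=\sum_{i=1}^n\bigl(e(S_i)-e(S_{i-1})\bigr)=0.$$
A neighborhood of $M$ embeds symplectically in $\rr^4$, by means of polar coordinates in the second factor. As in the proof of Lemma~\ref{lem:euler}, each component has $\chi\le0$. Thus each has $\chi=0$, and is a torus by (F2).

\smallskip
\emph{The components of $\widetilde M$ are monotone tori.} Let $T$ be a component of $M$. The circles of the $S_i$ cut $T$ into components of the $W_i$, all of genus zero. Hence one of these circles, say $C$, is essential in $T$. Along $C$, the tangent planes of $T$ are those of a translated plane, in which $C$ bounds a disk. So $C$ has Maslov index zero, and $\int_Cy\,dx=0$.

Complete $C$ to a basis $C,C'$ of $H_1(T)$. If $\int_{C'}ds\ne0$, then for a suitable constant $w_0$, the form $y\,dx+(w-w_0)\,ds$ has zero periods on both $C$ and $C'$. A $w$-translate of $T$ is then exact, contrary to (F1). Thus $\int_{C'}ds=0$, and $T$ lifts to tori in $\rr^4$. On each lift, the area and Maslov classes both vanish on $C$. By (F3), one is a positive multiple of the other.

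\smallskip
\emph{The largest torus.} Up to translation, $\widetilde M$ has finitely many components. Let $T\subset\widetilde M$ now be one whose monotonicity constant is largest. Let $C\subset T$ be an essential circle as above, belonging to a copy $S$ of some $S_i$. Since $S$ is the full intersection of $\widetilde M$ with a level, Lemma~\ref{lem:odd} gives
\begin{equation}\label{eqn:sum}
\sum_{T'}\lk(C^+,T')=1,
\end{equation}
where $T'$ runs over the finitely many components of $\widetilde M$ that meet this level. For $T'\ne T$, we have $\lk(C^+,T')=\lk(C,T')=0$ by (F4).

The remaining term vanishes by a theorem of Eliashberg and Polterovich \cite{ep-luttinger}. As in \cite{dre}, we can also deduce this from (F4). Write $T=C\times S^1$, with angular coordinate $\vartheta$ on the second factor. In a Weinstein neighborhood of $T$, the graph $T_\epsilon$ of $\epsilon\,d\vartheta$ is disjoint from $T$. For small $\epsilon$ of the appropriate sign, it is monotone with a larger constant than $T$. By (F4), the copy of $C$ on $T_\epsilon$ has linking number zero with $T$. This copy is one of the two conormal push-offs of $C$. These are isotopic in $\rr^4\setminus T$ by rotation in the normal planes, so $\lk(C^+,T)=0$.

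Every term of \eqref{eqn:sum} therefore vanishes, a contradiction.
\end{proof}

% ********************
\end{document}
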